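\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\begin{center}
{\large\bf Mode Interactions of $p$-adic Lumps to All Loop Orders}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The fluctuation modes of a lump in $p$-adic open string theory are known to interact at tree level like excited string states. We extend this to every order in the loop expansion. For any codimension and any external modes, the regulated $h$-loop amplitude of the tachyon field theory equals an integral over the moduli space of genus $h$ Mumford curves, taken with Haar measure and with no adjustable constants. We also show that the gaussians are the only nonnegative lumps of finite tension.
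\end{abstract}

\section{Introduction}

Sen's description of D-branes as lumps of the open string tachyon \cite{Sen} can be examined without approximation in $p$-adic string theory. There the Koba-Nielsen integrals are taken over $\Qp$ \cite{FO}, and all tree amplitudes of tachyons follow from one nonlocal scalar action \cite{BFOW,FrOk}. This action has gaussian solutions of every codimension, which Ghoshal and Sen identified with D-branes \cite{GS}.

Minahan \cite{M1} found the full set of fluctuations about these lumps, a tower with $m^2=2(n-1)$. Working in codimension one, he used a factorization argument to match their tree-level interactions with $p$-adic integrals of vertex operators containing $n$ normal derivatives of the transverse coordinate. This supports the proposal of \cite{MZ} that the modes are the string states made from the transverse oscillators $\alpha_{-1}$ alone.

Beyond tree level the two descriptions have been studied separately. Loops of the scalar action were computed in \cite{M2,BCK}. On the string side, Zabrodin identified the worldsheet with the Bruhat-Tits tree \cite{Z}. Chekhov, Mironov and Zabrodin obtained higher genus worldsheets as quotients of the tree, whose boundaries are Mumford curves \cite{CMZ}. They found the tachyon amplitudes on a fixed curve and left the sum over curves as a conjecture (see also \cite{LM,Br}). More recently the worldsheet two-point function was identified with a local height, by Huang and Jepsen at genus one \cite{HJ} and by Dey et al.\ for any semistable curve \cite{Dey}. These results again concern a fixed worldsheet, and \cite{HJ} leaves open how different worldsheets should be combined. The scalar action was only fitted to tree amplitudes. To our knowledge its loops have not been shown to be string loops, even for tachyons on the space-filling brane.

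In this paper we show that they are. For every prime $p$, every codimension $d\ge0$, every number of loops $h$, and any $N\ge1$ external modes with $2h-2+N>0$, we prove that
\begin{equation}\label{main}
A^{\rm field}_{h,N}=A^{\rm string}_{h,N}.
\end{equation}
The left side is the sum of connected amputated Feynman diagrams on the lump, with the whole tower running in the loops. The right side is the integral \eqref{Astring} over Mumford curves with $N$ marked points. It is the $p$-adic counterpart of the Schottky form of the ordinary multiloop amplitude \cite{DV}, and its measure is the Haar measure on the generators of the Schottky group. The matching found in \cite{M1} is the case $h=0$, $d=1$. We also prove that there are no other nonnegative lumps of finite tension, so that \eqref{main} covers all of them.

Two points about the meaning of \eqref{main} should be made at the outset. Since no integral over moduli had been established, specifying it is part of the result. Also, the lumps carry a tachyon, so their loop amplitudes diverge in general. We regulate both sides with a parameter $t$, where $t=1$ is the unregulated theory. Both sides converge for small $t$, and they agree separately for each graph, so the equality does not depend on this way of cutting off the sum over graphs.

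Section 2 classifies the lumps and evaluates their Feynman diagrams. Section 3 constructs the string amplitudes and proves \eqref{main}. Section 4 works out the one-loop amplitudes and checks translation invariance at every genus. Section 5 contains some concluding remarks.

\section{Loop amplitudes from the tachyon field theory}

We work in Euclidean signature with weight $e^{-S}$. The action of \cite{BFOW} is
\begin{equation}\label{action}
S=\frac{1}{\kappa g^2}\int d^{D-d}y\,d^dx\left[\frac12\,\phi\,p^{-\frac12\nabla^2}\phi-\frac{\phi^{p+1}}{p+1}\right],
\qquad \kappa=\frac{p-1}{p^2}.
\end{equation}
For a field that depends only on the transverse coordinates $x$, the equation of motion is
\begin{equation}\label{eom}
\phi=K*\phi^p,\qquad K(x)=(2\pi\ln p)^{-d/2}\exp\left(-\frac{x^2}{2\ln p}\right),
\end{equation}
and the tension is proportional to $\int\phi^{p+1}d^dx$. The known lump \cite{BFOW,GS} is
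\begin{equation}\label{lump}
F(x)=\prod_{a=1}^d f(x_a),\qquad f(x)=p^{\frac{1}{2(p-1)}}\exp\left(-\frac{p-1}{2p\ln p}\,x^2\right).
\end{equation}

We first show that any solution of \eqref{eom} with $\phi\ge0$ and $0<\int\phi^{p+1}<\infty$ is a translate of $F$. Lieb's theorem on gaussian kernels \cite{Lieb} concerns the extremizers of the associated variational problem. Here we assume no extremality, and the argument holds for any real $p>1$.

Since $\phi^p\in L^{(p+1)/p}$, equation \eqref{eom} shows that $\phi$ is smooth and strictly positive, and that it is bounded together with its derivatives. It also shows that
\begin{equation}\label{markov}
P(x,x')=\frac{K(x-x')\,\phi(x')^p}{\phi(x)}
\end{equation}
is a probability density in $x'$. Let $s=\partial_a\ln\phi$. We can differentiate \eqref{eom} by letting the derivative act either on $K$ or on $\phi^p$, which gives
\begin{equation}
\int dx'\,P(x,x')\,(x_a'-x_a)=s(x)\ln p,\qquad \int dx'\,P(x,x')\,s(x')=\frac{s(x)}{p}.
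\end{equation}
Combining these,
\begin{equation}\label{harm}
\int dx'\,P(x,x')\,[X(x')-X(x)]=0,\qquad X(x)\equiv x_a+\frac{p\ln p}{p-1}\,s(x).
\end{equation}

Now consider the symmetric measure $d\omega=\phi(x)^pK(x-x')\phi(x')^p\,dx\,dx'$. By Young's inequality $|x-x'|$ is $\omega$-integrable, because $|x|K\in L^{(p+1)/2}$. The first formula for $s$ then shows that $s(x)$ is integrable, and hence so is $X(x')-X(x)$. Using the symmetry of $\omega$ and then \eqref{harm},
\begin{multline}
\int d\omega\,[X(x')-X(x)]\,[\tanh X(x')-\tanh X(x)]\\
=-2\int d\omega\,[X(x')-X(x)]\tanh X(x)=0.
\end{multline}
The integrand on the left is positive unless $X(x')=X(x)$, so $X$ is constant. This holds for each $a$, and therefore $\phi$ is a multiple of $F(x-x_0)$. Equation \eqref{eom} fixes the multiple to be one. In particular, there are no static multi-lump solutions in this class. For $p=2$ the condition $\phi\ge0$ is automatic.

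Next we recall the modes of \cite{M1}, in a form suited to any $d$. Set $u=x\sqrt{(p^2-1)/(p\ln p)}$ and let $\langle\cdots\rangle$ be the average over a unit gaussian in $u$. Then
\begin{equation}
\int d^dx\,F^{p+1}(\cdots)=\tau^d\langle\cdots\rangle,\qquad \tau^2=\frac{2\pi\,p^{\frac{2p}{p-1}}\ln p}{p^2-1},
\end{equation}
and the coupling on the lump is $g_d=g\,\tau^{-d/2}$. Hermite polynomials with a multi-index $n$ are defined by
\begin{equation}\label{herm}
e^{\xi\cdot u-\xi^2/2}=\sum_n\frac{\xi^n}{n!}\,\He_n(u).
\end{equation}
For $\phi=F$, the density \eqref{markov} is a gaussian in $u'$ with mean $u/p$ and variance $1-p^{-2}$. It acts on \eqref{herm} by $\xi\to\xi/p$, so $K*(F^p\He_n)=p^{-|n|}F\,\He_n$. Substituting $\phi=F\,[1+\sum_n\psi_n(y)\He_n(u)]$ in \eqref{action} and dropping the constant term gives
\begin{equation}\label{modeaction}
S=\frac{1}{\kappa g_d^2}\int d^{D-d}y\left[\sum_n\frac{n!}{2}\,\psi_n\big(p^{|n|-\frac12\nabla^2}-p\big)\psi_n
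-\sum_{r=3}^{p+1}\frac{c_r}{r!}\Big\langle\Big(\sum_n\psi_n\He_n\Big)^r\Big\rangle\right],
\end{equation}
where
\begin{equation}
c_r=\frac{p!}{(p+1-r)!}.
\end{equation}
The external states have modes $n_i$ and complex momenta $k_i$ obeying
\begin{equation}\label{shell}
\tfrac12k_i^2+|n_i|=1,\qquad \sum_ik_i=0.
\end{equation}
Each external leg carries a factor $g_d/p$, which is the normalization of the tachyon in \cite{BFOW}. We omit the momentum conserving delta function.

We regulate the theory by dividing the term $p^{|n|-\frac12\nabla^2}$ in \eqref{modeaction} by $t$. The propagator is then $\kappa g_d^2/n!$ times
\begin{equation}\label{prop}
\frac{1}{t^{-1}p^{|n|+k^2/2}-p}=\sum_{L\ge1}t^L\,p^{L-1}\,p^{-L(|n|+k^2/2)}.
\end{equation}
Since $c_2=p$ and $\langle\He_n\He_m\rangle=n!\,\delta_{nm}$, the $L$th term is a chain of $L$ edges joined by $L-1$ bivalent vertices, and these vertices obey the same rule as the others.

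From now on a \emph{graph} $\Gg$ means a connected amputated Feynman diagram whose internal lines have been subdivided in this way. It has $h$ loops, $E$ edges and $N$ labelled legs. Its valences, counting legs, satisfy $2\le r_v\le p+1$, and each leg is attached to a vertex with $r_v\ge3$. Automorphisms act on half-edges and fix the legs. The group $\Aut\Gg$ is the subgroup of the symmetries of the original diagram that preserves the lengths $L$. Hence the sum over diagrams and lengths becomes a sum over isomorphism classes of graphs,
\begin{equation}\label{Afield}
A^{\rm field}_{h,N}=g_d^{2h-2+N}\sum_{\Gg}t^E\,W_\Gg\,I_\Gg(k)\,\prod_i\partial_{\xi_i}^{n_i}J_\Gg(\xi)\Big|_{\xi=0},
\end{equation}
with weights
\begin{equation}\label{weight}
W_\Gg=\frac{\kappa^{h-1}\,p^{-N}}{|\Aut\Gg|}\prod_vc_{r_v}.
\end{equation}
Here $I_\Gg$ is the integral of $\prod_ep^{-k_e^2/2}$ over the loop momenta. The factor $J_\Gg$ is the sum over the modes on the edges, with the generating function \eqref{herm} placed on each leg.

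To compute $I_\Gg$, let $(\ ,\ )$ be the inner product on chains in which the edges are orthonormal. Choose an integral basis of cycles $b_1,\dots,b_h$, and let $\beta_{ij}$ be any path from leg $i$ to leg $j$. Define
\begin{equation}\label{QR}
Q_{ab}=(b_a,b_b),\qquad R_{ij}=(\beta_{ij},\beta_{ij})-\sum_{a,b}(\beta_{ij},b_a)\,Q^{-1}_{ab}\,(b_b,\beta_{ij}).
\end{equation}
Thus $R_{ij}$ is the squared norm of the part of $\beta_{ij}$ orthogonal to all cycles, and it does not depend on the path. The edge momenta form the chain $\sum_ik_i\beta_{i1}+\sum_al_ab_a$. By momentum conservation, its part orthogonal to the cycles has square $-\sum_{i<j}k_i\cdot k_jR_{ij}$. The gaussian integral over the $l_a$ therefore gives
\begin{equation}\label{I}
I_\Gg=\det(2\pi Q\ln p)^{-\frac{D-d}{2}}\prod_{i<j}p^{\frac12k_i\cdot k_jR_{ij}}.
\end{equation}

To compute $J_\Gg$, attach a vector $\eta_\mu\in\mathbb{R}^d$ to every half-edge $\mu$, with $\eta_i=\xi_i$ on the legs. The couplings at a vertex are generated by
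\begin{equation}
\Big\langle\prod_\mu e^{\eta_\mu\cdot u-\eta_\mu^2/2}\Big\rangle=\exp\sum_{\mu<\nu}\eta_\mu\cdot\eta_\nu.
\end{equation}
An edge with halves $\mu,\nu$ acts on these functions as $\sum_n\epsilon^{|n|}\partial_\mu^n\partial_\nu^n/n!=\exp(\epsilon\,\partial_\mu\cdot\partial_\nu)$ with $\epsilon=1/p$, after which $\eta_\mu$ and $\eta_\nu$ are set to zero. Let $C_{\mu\nu}=1$ if $\mu\ne\nu$ share a vertex, let $\Sigma_{\mu\nu}=1$ if they are the two halves of an edge, and let all other entries vanish. As power series in $\epsilon$,
\begin{equation}\label{gauss}
e^{\frac\epsilon2\partial\cdot\Sigma\partial}\,e^{\frac12\eta\cdot C\eta}=\det(1-\epsilon\Sigma C)^{-d/2}\,e^{\frac12\eta\cdot M\eta},
\qquad M=C(1-\epsilon\Sigma C)^{-1}.
\end{equation}
Indeed, the two sides agree at $\epsilon=0$, and both are annihilated by $\partial_\epsilon-\frac12\partial\cdot\Sigma\partial$, since $\partial_\epsilon M=M\Sigma M$ and $\partial_\epsilon\ln\det(1-\epsilon\Sigma C)=-\mathrm{tr}\,\Sigma M$.

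We must check that the series converge at $\epsilon=1/p$, that is, that every eigenvalue of $\Sigma C$ has modulus less than $p$. The rows of $\Sigma$ that belong to legs vanish, so we can delete the legs. Then $\Sigma$ is orthogonal. The matrix $C$ has one block for each vertex, with eigenvalues $r'_v-1$ and $-1$, where $r'_v\le p+1$ is the number of remaining half-edges. Hence $\|C\eta\|\le p\|\eta\|$. Equality requires that $\eta$ be constant at each vertex and vanish wherever $r_v'\le p$, and then $C\eta=p\eta$. An eigenvector whose eigenvalue has modulus $p$ would thus be an eigenvector of $\Sigma$, so $|\eta|$ would agree at the two ends of each edge. But $\eta$ vanishes at a vertex that carries a leg, and $\Gg$ is connected, so $\eta=0$.

The mode sums have nonnegative terms, so they converge absolutely, and
\begin{equation}\label{J}
J_\Gg=\zeta_\Gg^{d/2}\exp\Big(\frac12\sum_{i,j}M_{ij}\,\xi_i\cdot\xi_j\Big),\qquad \zeta_\Gg=\det(1-\Sigma C/p)^{-1}.
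\end{equation}
The powers of $\Sigma C$ count walks that never leave a vertex along the half-edge by which they entered. We call such walks \emph{reduced}. Expanding $M$ and $\ln\zeta_\Gg$, we find
\begin{equation}\label{walks}
M_{ij}=\sum_{{\rm leg}\ i\,\to\,{\rm leg}\ j}p^{-{\rm length}},\qquad
\zeta_\Gg=\prod_{\rm closed}\big(1-p^{-{\rm length}}\big)^{-1}.
\end{equation}
The sum is over reduced walks. The product is over oriented, primitive, closed reduced walks, and it is the Ihara zeta function of $\Gg$ \cite{Ihara} evaluated at $1/p$.

Finally, there are finitely many diagrams for given $h$ and $N$. Lengthening a line cannot increase a mode sum, while $\det Q\ge1$ and $0\le R_{ij}\le E$. It follows that \eqref{Afield} converges absolutely for
\begin{equation}\label{range}
|t|<p^{-1-\frac12\sum_{i<j}|k_i\cdot k_j|}.
\end{equation}

\section{$p$-adic amplitudes on Mumford curves}

We begin with the geometry of the Bruhat-Tits tree $T$ \cite{Serre,Z}. Its vertices are the balls in $\Qp$, and each ball is joined to its $p$ maximal sub-balls, so that all valences are $p+1$. Its ends are the points of $\mathbb{P}^1(\Qp)$. The unimodular group $G=PGL(2,\Qp)$ acts on $T$, transitively on directed edges. The ends reached through one of the edges leaving $v$ form a \emph{branch} at $v$. We write $o$ for the vertex $\Zp$, normalize $dz$ so that $\Zp$ has measure one, and ignore the null set of configurations with a point at infinity.

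For a ball $v$ with center $a$ and radius $r$, define $\rho_v(z)=r/\max(r,|z-a|)^2$. Then
\begin{gather}
\rho_{\sigma v}(\sigma z)\,|\sigma'(z)|=\rho_v(z)\qquad(\sigma\in G),\label{r1}\\
\int_{{\rm branch\ at}\ v}\rho_v(z)\,dz=\frac1p,\label{r2}\\
|z-w|^{-2}=\rho_v(z)\,\rho_{v'}(w)\,p^{-\dist(v,v')},\label{r3}
\end{gather}
where in the last line the geodesic from $z$ to $w$ passes through $v$ and then $v'$. Equation \eqref{r1} is immediate for affine maps, and also for $v=o$ and $\sigma\in PGL(2,\Zp)$, and these cases imply the general one. It reduces \eqref{r2} to $v=o$, and \eqref{r3} to $z=0$, $w=1$, $v'=o$, where both are evident. We also use the standard fact \cite{MD,CMZ} that
\begin{equation}\label{cross}
\langle z,w|z',w'\rangle\equiv-\log_p\left|\frac{(z-z')(w-w')}{(z-w')(w-z')}\right|
\end{equation}
is the number of edges shared by the geodesics $z\to w$ and $z'\to w'$, counted with a sign for their relative orientation.

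The Haar measure is normalized as in the Koba-Nielsen formula,
\begin{equation}\label{haar}
d\sigma=\frac{dw_1\,dw_2\,dw_3}{|w_1-w_2||w_2-w_3||w_3-w_1|},\qquad (w_1,w_2,w_3)=\sigma(0,1,\infty).
\end{equation}
An element $\sigma$ fixes $o$ exactly when the $w_i$ lie in three different branches at $o$. In that case \eqref{r3} gives $d\sigma=\prod_i\rho_o(w_i)dw_i$, so the stabilizer of $o$ has volume $(p+1)p(p-1)/p^3$. Therefore
\begin{equation}\label{vols}
{\rm vol}({\rm stabilizer\ of\ a\ vertex})=(p+1)\kappa,\qquad
{\rm vol}({\rm stabilizer\ of\ a\ directed\ edge})=\kappa,
\end{equation}
with the same $\kappa$ that appears in the action \eqref{action}.

A Schottky group $\Gamma\subset G$ of genus $h$ is a free group on $h$ generators that acts freely on $T$. We need the following facts \cite{Mum,GvdP}. The worldsheet $T/\Gamma$ has fundamental group $\Gamma$, and it consists of a finite graph with $h$ loops with infinite trees attached. Its ends form the boundary $\Omega/\Gamma$, where $\Omega\subset\mathbb{P}^1(\Qp)$ is the complement of the limit set, and $\Gamma$ acts freely on $\Omega$. Each $\gamma\ne1$ is conjugate in $G$ to a map $z\to q_\gamma z$ with $|q_\gamma|<1$. The nontrivial conjugacy classes of $\Gamma$ correspond to the closed reduced walks on $T/\Gamma$, with $|q_\gamma|=p^{-{\rm length}}$.

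Let $\Ss$ be the set of all $s=(\gamma_1,\dots,\gamma_h;z_1,\dots,z_N)$ such that the $\gamma_a$ freely generate a Schottky group and the $z_i\in\Omega$ lie in distinct orbits. The group $G$ acts by conjugating the $\gamma_a$ and moving the $z_i$. There is also a discrete modular group $\Pi$, which acts freely and commutes with $G$. It consists of the changes of free generators together with the replacements $z_i\to\gamma z_i$, $\gamma\in\Gamma$, for $i\ge2$. The same replacement for $z_1$ is a combination of these with an element of $G$. The moduli space is $\Mm_{h,N}=\Ss/(G\times\Pi)$.

We integrate an invariant measure over $\Mm_{h,N}$ by the Faddeev-Popov rule
\begin{equation}\label{FP}
\int_{\Mm_{h,N}}(\cdots)=\int_\Ss\chi\,(\cdots),\qquad \chi\ge0,\qquad \sum_{\pi\in\Pi}\int_Gd\sigma\,\chi(\pi\sigma s)=1.
\end{equation}
The result does not depend on $\chi$, as one sees by inserting the normalization condition for a second choice and changing variables. For $h=0$ this is the usual fixing of three points.

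Each $s$ determines a graph in the sense of section 2. Take the smallest connected subgraph of $T/\Gamma$ that contains all the cycles and reaches the $N$ marked ends. Coming in from the $i$th end, one follows a half-line up to the first vertex with valence at least three in this subgraph. Replacing each half-line by a leg gives the graph $\Gg(s)$, and $E$ denotes its number of edges. The $i$th half-line lifts to a ray in $T$ that ends at $z_i$. We call the initial vertex of this ray $v_i$, and put $\rho_i=\rho_{v_i}(z_i)$.

The string integrand is built from the $p$-adic norms of the usual Schottky products. The abelian integrals and the period matrix \cite{MD} give
\begin{equation}\label{UQ}
U_a(z,w)=\sum_{\gamma\in\Gamma}\langle z,w|\gamma z_0,\gamma\gamma_az_0\rangle,\qquad Q_{ab}=U_a(z,\gamma_bz),
\end{equation}
where $z_0\in\Omega$ is generic. The propagator along the brane is $-\ln\Ee_{ij}$, as in \cite{CMZ}, where $\Ee_{ij}$ is the norm of the prime form with its zero mode correction,
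\begin{equation}\label{prime}
\log_p\frac{\Ee_{ij}^2}{|z_i-z_j|^2}=\sum_{\gamma\ne1}\langle z_i,z_j|\gamma z_i,\gamma z_j\rangle-\sum_{a,b}U_a(z_i,z_j)\,Q_{ab}^{-1}\,U_b(z_i,z_j).
\end{equation}
The contraction of two normal derivatives is the sum over images of the tree-level contraction used in \cite{M1}, and each transverse direction has partition function $Z^{1/2}$, with
\begin{equation}\label{BZ}
B_{ij}=\sum_{\gamma\in\Gamma}\frac{|\gamma'(z_j)|}{|z_i-\gamma z_j|^2},\qquad Z=\prod_{\{\gamma\}}\frac{1}{1-|q_\gamma|}.
\end{equation}
Normal ordering removes the term $\gamma=1$ from $B_{ii}$. The product runs over primitive conjugacy classes, with $\gamma$ and $\gamma^{-1}$ counted separately.\footnote{The factors $Z$ and $\det Q$ in \eqref{Astring} are the determinants of the worldsheet theory of \cite{Z,CMZ}, which for one coordinate assigns the weight $K(X_v-X_{v'})$ to each edge. A half-tree attached at $v$ contributes $1$ for Neumann conditions and $f(X_v)$ for Dirichlet conditions, normalized so that adding a layer changes nothing. The remaining finite gaussian integral is $\det(2\pi Q\ln p)^{-1/2}$ per unit length in the first case, by Kirchhoff's theorem, and $\tau^{1-h}Z^{1/2}$ in the second, by the Ihara-Bass formula \cite{Ihara}. The link between $Z$ and the Laplacian on $T/\Gamma$ is known \cite{Ch}. The proof below does not use this footnote.} For states obeying \eqref{shell} we define
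\begin{multline}\label{Astring}
A^{\rm string}_{h,N}=g_d^{2h-2+N}\int_{\Mm_{h,N}}\prod_{a=1}^hd\gamma_a\prod_{i=1}^Ndz_i\;
\frac{t^E\,Z^{d/2}}{\det(2\pi Q\ln p)^{\frac{D-d}{2}}}\prod_{i<j}\Ee_{ij}^{\,k_i\cdot k_j}\\
\times\prod_i\partial_{\xi_i}^{n_i}\exp\Big(\frac12\sum_{i,j}B_{ij}\,\xi_i\cdot\xi_j\Big)\Big|_{\xi=0}.
\end{multline}
Here $d\gamma_a$ is the Haar measure \eqref{haar}, and the regulator $t^E$ suppresses curves that are close to degeneration.

The proof of \eqref{main} has two steps. We first show that on the set $\Mm_\Gg$ of curves with graph $\Gg$, the integrand of \eqref{Astring} is a constant multiple of one invariant measure. We then compute the volume of $\Mm_\Gg$.

A reduced walk that enters an unmarked tree of $T/\Gamma$ can never return. Hence the geodesics from $z_i$ to the points $\gamma z_j\ne z_i$ project bijectively onto the reduced walks in $\Gg$ from leg $i$ to leg $j$. Such a geodesic passes through $v_i$ and then $\gamma v_j$, and the length of the walk is the distance between these vertices. By \eqref{r1} and \eqref{r3},
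\begin{equation}
\frac{|\gamma'(z_j)|}{|z_i-\gamma z_j|^2}=\rho_i\rho_j\,p^{-\dist(v_i,\gamma v_j)}.
\end{equation}
Comparing with \eqref{walks}, we see that the sum and the product in \eqref{BZ} converge, and that
\begin{equation}\label{match1}
B_{ij}=\rho_i\rho_jM_{ij},\qquad Z=\zeta_\Gg.
\end{equation}

For the other factors, note that the overlap of one path in $T$ with all translates of another is the inner product of their projections to $T/\Gamma$. The geodesic from $z_0$ to $\gamma_az_0$ projects to the cycle $b_a$ that represents $\gamma_a$, since its two tails cancel. These cycles form an integral basis. Let $\beta_{ij}$ be the projection of the path from $v_i$ to $v_j$. Then the sums in \eqref{UQ} have finitely many nonzero terms, $U_a(z_i,z_j)=(\beta_{ij},b_a)$, and $Q$ is the matrix in \eqref{QR}. In \eqref{prime}, the rays from $v_i$ to $z_i$ and from $v_j$ to $z_j$ share no edge with a nontrivial translate of the geodesic. The first sum there is therefore $(\beta_{ij},\beta_{ij})-\dist(v_i,v_j)$. Using \eqref{r3} once more,
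\begin{equation}\label{match2}
\Ee_{ij}^2=\frac{p^{R_{ij}}}{\rho_i\rho_j}.
\end{equation}

We now collect the powers of $\rho_i$. By momentum conservation \eqref{match2} contributes $\rho_i^{k_i^2/2}$, while \eqref{match1} contributes $\rho_i^{|n_i|}$. On shell the product is $\rho_i$. The integrand of \eqref{Astring} is thus
\begin{equation}\label{integrand}
t^E\,I_\Gg(k)\prod_i\partial^{n_i}_{\xi_i}J_\Gg(\xi)\Big|_{\xi=0}\;dm,\qquad dm=\prod_ad\gamma_a\prod_i\rho_i\,dz_i.
\end{equation}
The measure $dm$ is invariant under $G\times\Pi$, as \eqref{FP} requires. For the points this follows from \eqref{r1}, since $v_i$ moves along with $z_i$. For the generators it follows from unimodularity, since every change of free generators is composed of permutations, inversions and the moves $\gamma_a\to\gamma_a\gamma_b$.

In view of \eqref{Afield}, it remains to prove that for every graph
\begin{equation}\label{volume}
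\int_{\Mm_\Gg}dm=W_\Gg.
\end{equation}
Choose a spanning tree of $\Gg$, and cut each of the other $h$ edges into two halves $e_a^\pm$. The result is a tree $\widehat\Gg$ with $2h+N$ free half-edges. Its root is the vertex that carries leg 1. Consider the embeddings $\iota$ of $\widehat\Gg$ in $T$ that send the root to $o$, where the half-edges at each vertex are sent to distinct outgoing directed edges. At the root there are $(p+1)!/(p+1-r_v)!$ choices. At every other vertex one direction is already taken, which leaves $p!/(p+1-r_v)!$ choices. So the number of embeddings is
\begin{equation}\label{count}
(p+1)\prod_vc_{r_v}.
\end{equation}

For each $\iota$, let $\Ss_\iota$ be the set of $(\gamma_a;z_i)$ such that $\gamma_a$ sends $\iota(e_a^-)$ to the reverse of $\iota(e_a^+)$, and $z_i$ lies in the branch selected by the image of leg $i$. Each $\gamma_a$ ranges over a coset of the stabilizer of a directed edge. We claim that every such point belongs to $\Ss$ and has graph $\Gg$.

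To see this, let $T_a^\pm$ be the half-tree into which $\iota(e_a^\pm)$ points. These $2h$ half-trees are disjoint, and $\gamma_a^{\pm1}$ maps the complement of $T_a^\mp$ onto $T_a^\pm$. Let $\mathcal{D}$ be the set of vertices outside all of them. A reduced word that begins with $\gamma_a^{\pm1}$ maps $\mathcal{D}$ into $T_a^\pm$, so $\Gamma$ is free and the translates of $\mathcal{D}$ are disjoint. Any vertex adjacent to $\mathcal{D}$ lies in $\mathcal{D}$ or in some $\gamma_a^{\pm1}\mathcal{D}$, so the translates cover $T$. Hence $\Gamma$ acts freely, and $T/\Gamma$ is obtained from $\mathcal{D}$ by rejoining $e_a^+$ to $e_a^-$. This is $\Gg$ with a half-tree attached along each leg and each unused direction, which proves the claim. It also shows that $v_i$ is the image of the vertex carrying leg $i$. From \eqref{r2} and \eqref{vols},
\begin{equation}\label{cell}
\int_{\Ss_\iota}dm=\kappa^h\,p^{-N}.
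\end{equation}

Next we find how many times the sets $\Ss_\iota$ cover $\Mm_\Gg$. Suppose that $s$ has graph $\Gg$ and that $v_1=o$. If $\pi s\in\Ss_\iota$, then $\iota$ followed by the projection to $T/\Gamma$ is an isomorphism $\Gg\to\Gg(s)$. Conversely, take any such isomorphism. Since $T\to T/\Gamma$ is a covering, it lifts to a unique embedding $\iota$ of $\widehat\Gg$ with the root at $o$. The edge $\iota(e_a^-)$ and the reverse of $\iota(e_a^+)$ have the same projection, so exactly one element of $\Gamma$ sends the first to the second. These $h$ elements are the free generators of the fundamental group associated with the spanning tree. Likewise, exactly one point of the orbit $\Gamma z_i$ lies in the branch selected by leg $i$, and for $i=1$ this point is $z_1$. So there is exactly one $\pi\in\Pi$ with $\pi s\in\Ss_\iota$. The number of pairs $(\pi,\iota)$ with $\pi s\in\Ss_\iota$ is therefore $|\Aut\Gg|$. If instead $v_1\ne o$, there are no such pairs.

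For any $s$, the elements $\sigma$ with $\sigma v_1=o$ have volume $(p+1)\kappa$. It follows that on the set of $s$ with graph $\Gg$, the function
\begin{equation}
\chi=\frac{1}{(p+1)\,\kappa\,|\Aut\Gg|}\sum_\iota\mathbf{1}_{\Ss_\iota}
\end{equation}
satisfies \eqref{FP}. Using \eqref{count} and \eqref{cell}, we obtain
\begin{equation}
\int_{\Mm_\Gg}dm=\frac{(p+1)\prod_vc_{r_v}}{(p+1)\,\kappa\,|\Aut\Gg|}\;\kappa^hp^{-N}=W_\Gg.
\end{equation}
Thus the region $\Mm_\Gg$ contributes to \eqref{Astring} exactly the term $\Gg$ of \eqref{Afield}. The integral converges absolutely in the range \eqref{range}, and \eqref{main} is established.

\section{One-loop amplitudes and the zero mode}

For $h=0$ we have $\Ee_{ij}=|z_i-z_j|$, $B_{ij}=|z_i-z_j|^{-2}$ for $i\ne j$, and $B_{ii}=0$. The mode sums are finite, so both sides of \eqref{main} are rational in $t$. Setting $t=1$ at generic momenta recovers the result of \cite{M1}, now in any codimension.

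For $h=1$ we take $\gamma z=qz$ and $z_1=1$, and place the other points in the fundamental domain $|q|<|z|\le1$. In terms of the fixed points $\alpha^\pm$ and the multiplier, the Haar measure has the familiar Schottky form $d\alpha^+d\alpha^-dq/(|\alpha^+-\alpha^-|^2|q|^2)$. The move $\gamma\to\gamma^{-1}$ gives a factor of $1/2$. The sum of all one-loop diagrams on the lump is then
\begin{multline}\label{oneloop}
A_{1,N}=\frac{g_d^N}{2}\int_{|q|<1}\frac{dq}{|q|^2}\,\frac{(1-|q|)^{-d}}{(-2\pi\ln|q|)^{\frac{D-d}{2}}}\int\prod_{i=2}^Ndz_i\;t^E\\
\times\prod_{i<j}\left[|z_i-z_j|\exp\frac{\ln^2|z_i/z_j|}{2\ln|q|}\right]^{k_i\cdot k_j}
\prod_i\partial_{\xi_i}^{n_i}\,e^{\frac12\sum B_{ij}\xi_i\cdot\xi_j}\Big|_{\xi=0},
\end{multline}
where
\begin{equation}\label{B1}
B_{ij}=\frac{1}{|z_i-z_j|^2}+\frac{|q|}{1-|q|}\left(\frac1{|z_i|^2}+\frac1{|z_j|^2}\right),
\end{equation}
and the first term is omitted for $i=j$.

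This formula can be checked in two ways. First, a loop of length $L$ with one leg has $W_\Gg=\frac12(p-1)p^{L-1}$, which is indeed $\frac12\int dq/|q|^2$ over $|q|=p^{-L}$. Second, $|z_i||z_j|B_{ij}$ is the kernel of the boundary operator studied in \cite{HJ}. Its regularized determinant was found there to be $L^2(1-p^{-1})/(1-p^{-L})^2$, on a boundary of volume $L(1-p^{-1})$. Integrating over boundary values should turn a Dirichlet direction into a Neumann one, with a factor proportional to $({\rm volume}/\det)^{1/2}=(1-p^{-L})L^{-1/2}$. Up to a constant, this is the effect of $d\to d-1$ in \eqref{oneloop}.

At higher genus there is a check from translation invariance, which requires the modes with $|n|=1$ to remain massless. Take $h\ge1$ and $N=2$, with two such modes in the same direction and at zero momentum. The integrand depends on $z_2$ only through $t^EB_{12}$. Fix $\Gamma$ and $z_1$, and let $E_0$, $v_1$, $\rho_1$ and $M_{11}$ refer to the graph with this one leg. The sum over images unfolds the integral over $z_2$ into $\int_\Omega dz\,t^E|z-z_1|^{-2}$. The limit set has measure zero, by the bound on the eigenvalues of $\Sigma C$.

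We have $E=E_0+L$ if the path from $z$ joins the ray from some $\gamma v_1$ to $\gamma z_1$ at a distance $L\ge1$ from $\gamma v_1$, and $E=E_0$ otherwise. The weights of these regions under $dz/|z-z_1|^2$ follow from \eqref{r2} and \eqref{r3}. In the branch at $v_1$ that contains $z_1$, the points with a given $L$ have weight $\rho_1(p-1)p^{L-1}$. The other $p$ branches have total weight $\rho_1$, of which the points with a given $L\ge1$ account for $\rho_1M_{11}(p-1)p^{-L-1}$. Hence
\begin{align}
\int_{\Omega/\Gamma}dz_2\,t^EB_{12}
&=t^{E_0}\rho_1\Big[1+(p-1)\sum_{L\ge1}\Big(p^{L-1}t^L+M_{11}\,p^{-L-1}(t^L-1)\Big)\Big]\nonumber\\
&=t^{E_0}\rho_1\,(1-t)\left[\frac{1}{1-pt}-\frac{M_{11}}{p-t}\right].
\end{align}
This rational function vanishes at $t=1$. In the field theory the cancellation involves self-energy diagrams together with tadpoles of the modes with $|n|=0$ and $|n|=2$. In the string description it takes place on each Mumford curve separately, at every genus.

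\section{Discussion}

The agreement between lump fluctuations and $p$-adic strings holds throughout the loop expansion, and the proof gives each part of the Feynman rules a geometric meaning. The couplings $c_r$ count embeddings in the tree. The symmetry factors come from the modular group. The constant $\kappa$, originally fixed by the tree amplitudes, is the volume of the stabilizer of a directed edge, and this is why each handle comes with the correct weight. The equality also holds off shell if each vertex operator is multiplied by $\rho_i^{1-|n_i|-k_i^2/2}$.

The result sharpens the identification of states proposed in \cite{MZ}. A coordinate of the ordinary string contributes $\prod_{\{\gamma\}}\prod_{m\ge1}(1-q_\gamma^m)^{-1/2}$ to the integrand, with one factor for each oscillator $\alpha_{-m}$. The sum over lump modes produces the analog of the factor with $m=1$ and no others, at every genus. No fields beyond those in \eqref{action} are needed to reproduce \eqref{Astring}.

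We have not removed the tachyon divergence at $t=1$, which is common to both sides, and we have not treated vacuum amplitudes or lumps that change sign. The vacuum amplitudes may bear on the question raised in \cite{M1} of whether there are $p$-adic closed strings. The proof of \eqref{main} applies to any finite extension of $\Qp$, with $p$ replaced by the order of the residue field, so these extensions again describe open strings. On the other hand, a graph with no legs and with all valences equal to $p+1$ is a worldsheet without boundary. Such graphs are exactly the vacuum diagrams of \eqref{action} about $\phi=0$, where there is no brane. Whether they should be regarded as closed string amplitudes remains open.

\end{document}
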